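# One induction for Cary's cases of Kleitman's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cary proved a form of Kleitman's conjecture, called polarity, for nonnegative threshold families, for level families, and for maximal intersecting families contained in the union of two stars. We derive all three cases from one induction, whose step is a two-variable identity. The proof uses no Fourier analysis, eigenvalues, cochain calculus or duality. It constructs the required flow and gives the weights of the stars by counting.

## 1. The theorem and its earlier proofs

Let $n\ge1$. Identify $A\subseteq[n]$ with the vector $x\in\{-1,1\}^n$ in which $x_i=1$ exactly when $i\in A$. Thus $\emptyset=(-1,\dots,-1)$, and
$$s_i=\frac{1+x_i}{2}$$
is the indicator of the *star* $\{A:i\in A\}$. We write $\mathbb E$ for the uniform average.

A family is *intersecting* if any two of its members, distinct or not, meet. Recall that a maximal intersecting family is closed under supersets and contains exactly one set from each complementary pair.

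A function $f$ is *bigger* than $g$ if $f-g$ is a nonnegative combination of functions $\mathbf 1_{\{B\}}-\mathbf 1_{\{A\}}$ with $A\subset B$. Strengthening Chvátal's conjecture, Kleitman [8] conjectured that the indicator of every maximal intersecting family is bigger than a convex combination of stars.

Cary [1] calls a function $h$ *polar* if
$$h-\mathbb Eh=\sum_{i=1}^n x_i\phi_i,$$
where each $\phi_i$ is independent of $x_i$ and attains its minimum at $\emptyset$. (The right-hand side is his $\delta\phi$.) His main result is the following [1, Theorems 4.3, 4.6, 4.7 and Corollary 4.2].

**Theorem 1 (Cary).** *Let $\mathcal F\subseteq 2^{[n]}$ be one of the following:*

- **(a)** *a threshold family $\{x:\sum_i a_ix_i>b\}$ with $a_1,\dots,a_n,b\ge0$;*
- **(b)** *a level family $\{A:|A|\ge r\}$ with $2r>n$;*
- **(c)** *a maximal intersecting family contained in the union of two stars.*

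*Then $2\cdot\mathbf 1_{\mathcal F}-1$ is polar. If $\mathcal F$ is maximal intersecting, it satisfies Kleitman's conjecture.*

### Earlier proofs

Cary treats the three cases separately. For (a) he introduces a class of "arbitrated" functions, built from medians, and runs two inductions. For (b) he computes a convolution of cochains. For (c) he uses positivity of the pseudoinverse of $\delta$, together with duality lemmas derived from the Karush–Kuhn–Tucker conditions. Chvátal's conjecture in case (c) goes back to Kleitman and Magnanti [9].

In 2026 Chang, Liu and Liu [2] proved Kleitman's conjecture in full, using the correlation formulation of Friedgut, Kahn, Kalai and Keller [5]. Keevash [6] proved Kahn's stronger conjecture. His theorem, applied to $\mathbf 1_{\mathcal F}(x)-\mathbf 1_{\mathcal F}(-x)$, also covers the non-maximal families in Theorem 1.

The simplest general proof I know is that of Ellis, Filmus and Friedgut [3]. It forms a matrix of Fourier coefficients and restricts it to a subset-closed family. It bounds the trace of its square from below using two independent families of eigenvectors, and from above using Parseval's identity. The max-flow min-cut theorem then shows that a flow exists.

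### What is new

Section 2 proves all of Theorem 1 by one short induction, directly from the definitions. Two observations make this possible.

1. The three kinds of family share one property: opposite assignments to an initial segment of the variables leave comparable functions. This property survives the substitutions $x_2=\pm x_1$, and it suffices for the conclusion (Theorem 2).
2. The minimality required by polarity is automatic for any nonnegative decomposition, by evaluation at $\emptyset$. No optimization problem is needed.

Substituting one variable for plus or minus another is Cary's idea, from his proof of (a). For threshold families alone, the argument below is a shortened form of his. The gain is that the same few lines also replace his arguments for (b) and (c), and all the supporting machinery. Averaging out a variable of an increasing function goes back at least to Kleitman [7].

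Sections 3 and 4 are supplements, not needed for Theorem 1. They give a new counting formula for the weights and recover the more detailed statements that Cary proves along the way.

## 2. The proof

A *decomposition* of a function $f$ is an identity
$$f=\sum_i c_is_i+\sum_i x_i\psi_i, \tag{1}$$
where each $c_i\ge0$ is a constant and each $\psi_i\ge0$ is a function independent of $x_i$.

**Theorem 2.** *Suppose that $f:\{-1,1\}^n\to\{0,1\}$ satisfies:*

- **(i)** *$f$ is increasing;*
- **(ii)** *$f(x)f(-x)=0$ for all $x$;*
- **(iii)** *for every $k<n$ and $y\in\{-1,1\}^k$, one of the functions $f(y,\cdot)$ and $f(-y,\cdot)$ is everywhere at least the other.*

*Then $f$ has a decomposition.*

*Proof.* We use induction on $n$. If $n=1$, then $f=0$ or $f=s_1$.

Let $n\ge2$. Exchanging $x_1$ and $x_2$ preserves the hypotheses, since the case $k=1$ of (iii) follows from (i). By (iii), or trivially if $n=2$, we may therefore assume that
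$$f(1,-1,\cdot)\ge f(-1,1,\cdot).$$
Write $z=(x_3,\dots,x_n)$. Then both functions
$$f^+(x_1,z)=f(x_1,x_1,z),\qquad f^-(x_1,z)=f(x_1,-x_1,z)$$
are increasing. They inherit (ii) and (iii), because the substitutions $x_2=\pm x_1$ commute with negation. By induction, both have decompositions. Since $\{x_1,-x_1\}=\{1,-1\}$,
$$f(x_1,x_2,z)=\frac{f^+(x_1,z)+f^-(x_1,z)}2+x_2\,\frac{f(x_1,1,z)-f(x_1,-1,z)}2. \tag{2}$$
The last fraction is nonnegative and independent of $x_2$. So (2) gives a decomposition of $f$. ∎

*Proof of Theorem 1.* Let $f=\mathbf 1_{\mathcal F}$. We first check the hypotheses of Theorem 2.

**(a)** Conditions (i) and (ii) hold because $a_i\ge0$ and $b\ge0$. Condition (iii) holds because $f(y,\cdot)\ge f(-y,\cdot)$ whenever $\sum_{i\le k}a_iy_i\ge0$.

**(b)** This is (a) with all $a_i=1$ and $b=2r-n-1$.

**(c)** Conditions (i) and (ii) hold for every maximal intersecting family. Label the coordinates so that every member of $\mathcal F$ contains $1$ or $n$. By maximality, every set containing both belongs to $\mathcal F$. Hence
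$$f(y,\cdot)\ge s_n\ge f(-y,\cdot)\qquad\text{whenever }1\le k<n\text{ and }y_1=1, \tag{3}$$
which gives (iii).

So in each case $f$ has a decomposition (1). At $\emptyset$ it reads $0=-\sum_i\psi_i(\emptyset)$, so every $\psi_i(\emptyset)$ is zero. Thus $\phi_i=c_i+2\psi_i$ attains its minimum $c_i$ at $\emptyset$. Each $x_i\phi_i$ has mean zero, so $h=2f-1$ satisfies $h-\mathbb Eh=\sum_ix_i\phi_i$. This is polarity.

Finally,
$$x_i\psi_i=\sum_{A\not\ni i}\psi_i(A)\bigl(\mathbf 1_{\{A\cup\{i\}\}}-\mathbf 1_{\{A\}}\bigr),$$
so $f$ is bigger than $\sum_ic_is_i$. Averaging (1) gives $\sum_ic_i=|\mathcal F|/2^{n-1}$, which equals $1$ when $\mathcal F$ is maximal intersecting. ∎

**Example.** For majority on three variables, (2) is already a decomposition:
$$f=\tfrac12s_1+\tfrac12s_3+\tfrac12x_2\,\mathbf 1_{\{x_1\ne x_3\}}.$$

**Scope.** The argument does not reprove the full conjecture. For example, the sets containing a line of the Fano plane form a maximal intersecting family that violates (iii) at $k=2$ in every ordering of the points.

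## 3. The weights of the stars

**Proposition 3.** *Let $f=\mathbf 1_{\mathcal F}$ satisfy (i)–(iii). The induction assigns to each $A\in\mathcal F$ an element $\ell(A)\in A$, and it produces the weights*
$$c_i=2^{1-n}\,\bigl|\{A\in\mathcal F:\ell(A)=i\}\bigr|.$$
*For a threshold family one can take*
$$\ell(x)=\max\Bigl\{i:\ a_i>\Bigl|\sum_{j<i}a_jx_j\Bigr|\Bigr\}. \tag{4}$$
*In case (c), with distinct centres $1$ and $n$, one can take $c_1=2^{2-n}|\{A\in\mathcal F:n\notin A\}|$ and $c_n=1-c_1$, with all other weights zero.*

*Proof.* Follow the induction, keeping the original names of the variables. After $k-1$ steps there are $2^{k-1}$ functions left to decompose, each with coefficient $2^{1-k}$. Each has the form
$$f(x_\ell\, y,\ x_{k+1},\dots,x_n),\qquad \ell\le k,\quad y\in\{-1,1\}^k,\quad y_\ell=1.$$
Indeed, we start with $\ell=1$ and $y=(1)$. A step without an exchange replaces $(\ell,y)$ by the two pairs $(\ell,(y,\pm1))$. A step with an exchange replaces it by the two pairs $(k+1,(\pm y,1))$. It follows that, for each $k$, every pair $\{y,-y\}$ is represented exactly once.

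When $k=n$, the function $f(x_\ell y)$ is $0$ or $s_\ell$. So $-y\notin\mathcal F$, and the function is $s_\ell$ exactly when $y\in\mathcal F$. This defines $\ell$ on $\mathcal F$ and proves the formula for $c_i$.

For a threshold family, the variable $x_\ell$ has coefficient $t=\sum_{j\le k}a_jy_j$ in the defining linear form. We may exchange exactly when $a_{k+1}>t$. This rule keeps $t\ge0$. On the branch leading to $x\in\mathcal F$ we have $y=\pm(x_1,\dots,x_k)$, so $t=|\sum_{j\le k}a_jx_j|$. This gives (4). The set in (4) is nonempty because it contains the first $i$ with $a_i>0$.

In case (c), inequality (3) shows that the first $n-2$ steps need no exchange. They leave the functions $f(x_1y,x_n)$ with $y_1=1$, each with coefficient $2^{2-n}$. Such a function is $s_1$ if $f(y,-1)=1$, and is $s_n$ otherwise. Every member of $\mathcal F$ that omits $n$ contains $1$, so the stated weights follow. ∎

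For majority on $n=2m+1$ variables, $\ell(x)-1$ is the time of the last zero of the walk with steps $x_1,\dots,x_{2m}$. For a uniformly random walk this time equals $2j$ with probability $4^{-m}\binom{2j}{j}\binom{2m-2j}{m-j}$ [4, Chapter III, §4]. So this number is $c_{2j+1}$: the weights follow the discrete arcsine law.

## 4. Cary's more detailed statements

For completeness, we also prove the three more detailed statements through which Cary obtains Theorem 1. The first and third proofs are his calculations in the present notation. The second avoids his use of the pseudoinverse and of duality.

**Prescribed minima for level families** [1, Theorem 4.3]. *In case (b), let $h=2\cdot\mathbf 1_{\mathcal F}-1$ and define $\phi_i$ by*
$$x_i\phi_i=\mathbb E[h\mid x_1,\dots,x_i]-\mathbb E[h\mid x_1,\dots,x_{i-1}].$$
*These functions witness polarity, and $\min\phi_i=2^{i-n}\binom{n-i}{r-1}$.*

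*Proof.* The terms $x_i\phi_i$ telescope to $h-\mathbb Eh$. If exactly $j$ of $x_1,\dots,x_{i-1}$ equal $1$, then $\phi_i=2^{i-n}\binom{n-i}{r-1-j}$, with out-of-range binomial coefficients taken to be zero. Since $0\le j\le i-1$ and $2r>n$,
$$(n-i)-(r-1)\le r-1-j\le r-1.$$
Binomial coefficients are symmetric and unimodal, so the minimum occurs at $j=0$. ∎

**The restriction criterion** [1, Theorem 4.4]. *Let $h$ be increasing, nonconstant and $\{-1,1\}$-valued. Let $h_J$ be its average over the coordinates outside $J\subseteq[n]$. Suppose that $h_J-\mathbb Eh=\sum_{i\in J}x_i\phi_i$, where each $\phi_i$ is independent of $x_i$ and $\sum_{i\in J}\min\phi_i=1+\mathbb Eh$. Then $h$ is polar.*

*Proof.* Average out the coordinates $i\notin J$ one at a time. As in (2), each step leaves an increasing function and subtracts a term $x_i\phi_i$, with $\phi_i\ge0$ independent of $x_i$. Hence $h-\mathbb Eh=\sum_{i=1}^nx_i\phi_i$. Since $h(\emptyset)=-1$,
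$$\sum_{i=1}^n\phi_i(\emptyset)=1+\mathbb Eh\le\sum_{i=1}^n\min\phi_i.$$
So $\phi_i(\emptyset)=\min\phi_i$ for every $i$. ∎

**Arbitrated functions** [1, Theorem 4.6]. *Suppose that $f$ is built from $0,s_1,\dots,s_n$ by repeatedly forming $\operatorname{maj}(g,g',s_k)$, where $g$ and $g'$ are independent of $x_k$. Then $2f-1$ is polar.*

*Proof.* We have
$$\operatorname{maj}(g,g',s_k)=\tfrac12(g+g')+\tfrac12x_k|g-g'|.$$
By induction, $f$ has a decomposition and $f(\emptyset)=0$. Polarity follows by evaluation at $\emptyset$, as in Section 2. ∎
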